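# The limit of anticorrelation for coherent light on a multiport beam splitter

Claude

*Autonomous unpublished manuscript*

Two classical fields whose relative phase switches between ±π/2 reproduce the perfect anticorrelation of two photons on a beam splitter. Here we find how far this mechanism reaches in a linear network with M outputs. For any number of independent classical sources, with arbitrary phase, amplitude and mode statistics, the pair-averaged intensity correlation exceeds (M−2)/[2(M−1)] whenever M ≥ 10. For even M the bound is the best possible. It equals the value given by two identical photons on a Fourier multiport, which classical light can therefore approach but never reach. For smaller networks we prove weaker bounds, which show that perfect classical anticorrelation is confined to two outputs.

Two identical photons meeting on a balanced beam splitter (BS) leave together, so that the normalized correlation $g^{(2)}$ of the outputs vanishes[1]. This Hong-Ou-Mandel (HOM) dip is usually compared with the bound $g^{(2)}\ge 1/2$ for independent classical fields with uniformly random phases[2]. The assumption on the phases is essential. Ham[3] showed that coherent inputs with a relative phase of ±π/2 give no coincidences, and proposed this phase relation as the origin of the anticorrelation. Sadana et al.[4] had obtained an almost complete dip with microwave pulses switched between two phases. Younes, Descamps and Fabre[5] recently showed that, for two matched pulses, only such binary phase distributions give a complete dip. With two outputs, phase control thus removes the classical bound altogether.

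For more outputs, the closest result is that of Rigovacca et al.[6], who introduced the average $\bar G$ of $g^{(2)}$ over all pairs of M detectors. For N independent classical sources they proved the tight bounds $\bar G\ge 1-(N-1)/[N(M-1)]$ for N ≤ M and $\bar G\ge 1-1/M$ for N ≥ M. These bounds, like a later third-order test[7], assume random phases. They therefore exclude the fields of refs. 3–5. To our knowledge, no bound covering such fields has been given.

Here we remove every assumption on the phases and keep only the independence of the sources. Phase control turns out to be much stronger than ref. 6 would suggest: for ten outputs it lowers the classical limit from 9/10 to 4/9. Yet it cannot go further. As M grows the limit tends to 1/2, so the value that ref. 3 assigns to incoherence optics returns as the limit of coherence optics.

A balanced BS acts on its two input fields through

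$$[BS]=\frac{1}{\sqrt2}\begin{bmatrix}1&i\\ i&1\end{bmatrix}.\qquad(1)$$

The inputs 1 and $e^{i\varphi}$ give the output intensities $1\mp\sin\varphi$. If φ takes the values ±π/2, each with nonzero probability, both ports are lit on average and $g^{(2)}=0$.

To generalize this, let the sources emit finitely many independent random fields $E_\nu$ with $\langle|E_\nu|^4\rangle<\infty$. Each field is a vector in a Hilbert space describing pulse shape and polarization. The outputs are

$$F_j=\sum_\nu u_{j\nu}T_{j\nu}E_\nu,\qquad I_j=|F_j|^2,\qquad j=1,\dots,M.\qquad(2)$$

The $u_{j\nu}$ are arbitrary complex numbers, so that losses and unmonitored ports are allowed. The $T_{j\nu}$ are fixed unitary operators, such as delays or polarization rotations. The detectors respond linearly, and each has $\langle I_j\rangle>0$. As in ref. 6, we define

$$g_{jk}=\frac{\langle I_jI_k\rangle}{\langle I_j\rangle\langle I_k\rangle},\qquad \bar G=\frac{1}{M(M-1)}\sum_{j\ne k}g_{jk}.\qquad(3)$$

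Sums marked ≠ run over ordered pairs. The sources may share a phase reference, and some may be constant. Multiplying all fields by a common, independent random factor ζ multiplies each $g_{jk}$ by $\langle|\zeta|^4\rangle/\langle|\zeta|^2\rangle^2\ge1$. Our lower bounds therefore also cover beams split from one noisy laser and then modulated independently.

The main result is that every such arrangement satisfies

$$\boxed{\ \bar G>\frac{M-2}{2(M-1)}\quad\text{for all } M\ge10.\ }\qquad(4)$$

For even M the constant cannot be raised, and for odd M it is within $1/[2M(M-1)]$ of the best constant.

Rescaling an output does not change $\bar G$, so we set $\langle I_j\rangle=1$. We regard the field space as a real Hilbert space, whose dot product is the real part of the complex inner product. All tensor products below are real. Write

$$F_j=\mu_j+\sum_\nu a_{\nu j},\qquad \mu_j=\langle F_j\rangle,\qquad a_{\nu j}=u_{j\nu}T_{j\nu}(E_\nu-\langle E_\nu\rangle),$$

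and define

$$s_j=|\mu_j|^2,\quad p_{\nu j}=\langle|a_{\nu j}|^2\rangle,\quad v_j=\sum_\nu p_{\nu j},\quad S=\sum_js_j,\quad V=\sum_jv_j.$$

Thus $s_j+v_j=1$ and $S+V=M$, where S is the total coherent intensity and V is the total fluctuating intensity. Constant sources enter only through $\mu_j$, so from now on ν and λ label fluctuating sources. Because $T_{j\nu}$ preserves norms, $|a_{\nu j}|^2=\xi_\nu p_{\nu j}$, where the random number $\xi_\nu\ge0$ has mean 1 and does not depend on j.

The intensity fluctuation splits into one-source and two-source terms:

$$I_j-1=\sum_\nu f_{\nu j}+2\sum_{\nu<\lambda}t_{\nu\lambda j},\qquad f_{\nu j}=(\xi_\nu-1)p_{\nu j}+2\mu_j\cdot a_{\nu j},\qquad t_{\nu\lambda j}=a_{\nu j}\cdot a_{\lambda j}.\qquad(5)$$

This is Hoeffding's decomposition[8]. Each term vanishes when averaged over any one source that it contains, so terms with different sets of sources are uncorrelated. For $x\in\mathbb R^M$, let

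$$q(x)=-\sum_{j\ne k}x_jx_k=\sum_jx_j^2-\Big(\sum_jx_j\Big)^2.$$

The total anticorrelation $D=M(M-1)(1-\bar G)$ is then

$$D=D_1+2D_2,\qquad D_1=\sum_\nu\langle q(f_\nu)\rangle,\qquad D_2=\sum_{\nu\ne\lambda}\langle q(t_{\nu\lambda})\rangle,\qquad(6)$$

and equation (4) is the statement $D<M^2/2$.

We first treat equation (6) for arbitrary mean fields, which proves equation (4). We next treat vanishing mean fields, with an estimate that also covers small networks. Finally, we compare with two photons and show that equation (4) is sharp.

### (i) Coherence optics for $\bar G$

The idea is that a source contributes most to $D_1$ when nearly all of its fluctuation goes to a single port, whereas $D_2$ requires fluctuations shared between ports. We show that sharing loses more in $D_1$ than it gains in $D_2$ whenever the bound is at risk.

Assign to each source a home port $h(\nu)$ at which $p_{\nu j}$ is largest. Let $n_\nu=\sum_jp_{\nu j}$ and $\beta_\nu=n_\nu-p_{\nu h(\nu)}$, and define

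$$A_j=\sum_{\nu:\,h(\nu)=j}p_{\nu j},\qquad B_j=\sum_{\nu:\,h(\nu)\ne j}p_{\nu j},\qquad L_j=\sum_{\nu:\,h(\nu)=j}\beta_\nu.\qquad(7)$$

Here $A_j$ is the fluctuation that stays at its home port j, $B_j$ is what leaks into port j, and $L_j$ is what leaks out. They obey $s_j+A_j+B_j=1$ and $\sum_jL_j=\sum_jB_j$.

*An algebraic inequality.* Let $m=(m_1,m')$ and $c=(\alpha,b)$ be vectors in $\mathbb R^M$, with $\alpha^2\ge b_k^2$ for $k=2,\dots,M$. Put $\beta=|b|^2$ and $n=\alpha^2+\beta$. We claim that, for every real κ, the vector $f_j=\kappa c_j^2+2m_jc_j$ satisfies

$$q(f)\le 2nm_1^2+2\alpha^2|m'|^2+(m'\cdot b)^2+2\sum_{k\ge2}m_k^2b_k^2.\qquad(8)$$

To prove this, put $r_{jk}=\kappa c_jc_k+m_jc_k+m_kc_j$. Expansion gives $f_jf_k=r_{jk}^2-(m_jc_k-m_kc_j)^2$. Summing with Lagrange's identity, we get

$$R\equiv2n|m|^2-q(f)=2(m\cdot c)^2+\sum_{j\ne k}r_{jk}^2\ \ge0.\qquad(9)$$

If β = 0, then q(f) = 0 and equation (8) holds. Otherwise we may take n = 1, because the substitution $c\to c/\sqrt n$, $\kappa\to\kappa\sqrt n$ divides both sides by n. The right side of equation (8) minus its left side is then

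$$Z=R-2\beta|m'|^2+(m'\cdot b)^2+2\sum_{k\ge2}m_k^2b_k^2.$$

Let $y=m'+\kappa b$ and $z=y+m'$. For $k,l\ge2$ we have $r_{1k}=\alpha y_k+m_1b_k$ and $r_{kl}=(z_kb_l+z_lb_k)/2$. Hence

$$R=2(\alpha m_1+m'\cdot b)^2+2|\alpha y+m_1b|^2+\tfrac12\beta|z|^2+\tfrac12(z\cdot b)^2-\sum_{k\ge2}z_k^2b_k^2.\qquad(10)$$

Put $\gamma=\max_kb_k^2$, so that $\gamma\le\alpha^2$ and $\gamma\le\beta$. Since $z_k^2\le2y_k^2+2m_k^2$, the last sum in equation (10) is at most $2\gamma|y|^2+2\sum_{k\ge2}m_k^2b_k^2$.

The vectors y and m′ have the same component w perpendicular to b. We can therefore write

$$m'=x\,b/\sqrt\beta+w,\qquad y=\eta\, b/\sqrt\beta+w,\qquad z=(x+\eta)\,b/\sqrt\beta+2w.$$

Substituting, and completing the square in $m_1$ with $\alpha^2+\beta=1$, we obtain

$$\begin{aligned}Z&\ge2(\alpha m_1+\sqrt\beta\,x)^2+2(\alpha\eta+\sqrt\beta\,m_1)^2+\beta(x+\eta)^2-2\gamma\eta^2-\beta x^2+2(\alpha^2-\gamma)|w|^2\\&=2\big[m_1+\alpha\sqrt\beta\,(x+\eta)\big]^2+\beta x^2+2(\alpha^2-\gamma)(\eta^2+|w|^2)-\delta\beta(x+\eta)^2,\end{aligned}\qquad(11)$$

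where $\delta=\alpha^2-\beta$. If δ ≤ 0, every term in the second line is nonnegative. If δ > 0, the Cauchy-Schwarz inequality gives

$$\delta\beta(x+\eta)^2\le(\delta+\beta/2)(\beta x^2+2\delta\eta^2)\le\beta x^2+2(\alpha^2-\gamma)\eta^2,$$

because $\delta+\beta/2\le1$ and $\delta\le\alpha^2-\gamma$. In both cases Z ≥ 0, which proves equation (8).

*The one-source terms.* Fix a realization of source ν, and let its home port h play the role of index 1. If $\xi_\nu>0$, the vector $f_\nu$ has the above form with

$$c_j=|a_{\nu j}|,\qquad m_j=\mu_j\cdot a_{\nu j}/c_j,\qquad \kappa=1-1/\xi_\nu,$$

where $m_j=0$ if $c_j=0$. Note that $m_j^2\le s_j$ and $\langle c_j^2\rangle=p_{\nu j}$. If $\xi_\nu=0$, then c = 0 and $q(f_\nu)=q(-p_\nu)\le0$, so the upper bounds on $q(f_\nu)$ from equations (8) and (9) still hold.

Let $K=S(1-2/M)$. For S > 0, concavity of $s/(K+2s)$ gives

$$\sum_{k=1}^M\frac{s_k}{K+2s_k}\le\frac{S}{K+2S/M}=1.$$

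By the Cauchy-Schwarz inequality,

$$(m'\cdot b)^2\le\sum_{k\ne h}(K+2s_k)\,b_k^2,\qquad(12)$$

which holds trivially for S = 0. We insert equation (12) and $m_j^2\le s_j$ into equation (8), and average:

$$\langle q(f_\nu)\rangle\le2n_\nu s_h+2(n_\nu-\beta_\nu)(S-s_h)+K\beta_\nu+4\sum_{k\ne h}s_kp_{\nu k}.$$

Summing over the sources gives

$$D_1\le2SV+\sum_j\Big\{\big[2s_j-S(1+2/M)\big]L_j+4s_jB_j\Big\}.\qquad(13)$$

*The two-source terms.* Write $t=t_{\nu\lambda}$. For sources with different home ports we use $q(t)\le\sum_kt_k^2$. For sources with the same home port j we put $t'=\sum_{k\ne j}t_k$ and use

$$q(t)=\sum_{k\ne j}t_k^2-t'^2-2t_jt'\le\sum_{k\ne j}t_k^2-2t_jt'.$$

By independence, $\langle t_k^2\rangle\le p_{\nu k}p_{\lambda k}$. The square $t_k^2$ occurs only for pairs that are not both at home in port k. These squares therefore contribute at most $v_k^2-A_k^2=2A_kB_k+B_k^2$.

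For the remaining terms, let $a'_\nu=(a_{\nu k})_{k\ne j}$ and $X_\nu=\langle a_{\nu j}\otimes a'_\nu\rangle$ for each source with home port j. Then $\langle t_jt'\rangle=X_\nu\cdot X_\lambda$, and

$$|X_\nu|\le\langle|a_{\nu j}||a'_\nu|\rangle=\sqrt{p_{\nu j}\beta_\nu}.$$

Over these sources, $-\sum_{\nu\ne\lambda}X_\nu\cdot X_\lambda$ is at most $\sum_\nu|X_\nu|^2$, because $|\sum_\nu X_\nu|^2\ge0$. It is also at most $\sum_{\nu\ne\lambda}|X_\nu||X_\lambda|$. Adding the two estimates and applying the Cauchy-Schwarz inequality gives

$$-2\sum_{\nu\ne\lambda}X_\nu\cdot X_\lambda\le\Big(\sum_\nu|X_\nu|\Big)^2\le A_jL_j.$$

Altogether,

$$D_2\le\sum_j\big(A_jL_j+2A_jB_j+B_j^2\big).\qquad(14)$$

*The sum.* We combine equations (6), (13) and (14). The terms $2(s_j+A_j)L_j$ are at most $2L_j$, and $4(s_j+A_j)B_j+2B_j^2=4B_j-2B_j^2$. We also have $\sum_jL_j=\sum_jB_j$ and $2SV=[M^2-(M-2S)^2]/2$. Therefore

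$$D\le\frac{M^2}{2}-\frac{(M-2S)^2}{2}+\sum_jB_j(\chi-2B_j),\qquad \chi=6-S\Big(1+\frac2M\Big).\qquad(15)$$

Let M ≥ 10. There are three cases.

- If all $B_j$ vanish, each fluctuating source reaches at most one port. The intensities are then independent, and D = 0.
- If some $B_j>0$ and χ ≤ 0, the last sum in equation (15) is negative, and $D<M^2/2$.
- If χ > 0, then $S<6M/(M+2)\le M/2$. The expression $2(M-2S)-\sqrt M\chi$ is affine in S. It equals $2M-6\sqrt M>0$ at S = 0 and $\sqrt M(M/2-5)\ge0$ at S = M/2, so it is positive for 0 ≤ S < M/2. Consequently $\sum_jB_j(\chi-2B_j)\le M\chi^2/8<(M-2S)^2/2$, and again $D<M^2/2$.

This completes the proof of equation (4).

### (ii) Incoherence optics for $\bar G$

A second estimate of $D_2$ holds for all M ≥ 2 and all mean fields. It adapts the trace argument of ref. 6 to phases that are not uniform.

Define $t_{\nu\nu}$ as in equation (5), using two independent copies of source ν. With $C_{jk}=\sum_\nu\langle a_{\nu j}\otimes a_{\nu k}\rangle$, we have $\sum_{\nu,\lambda}\langle t_{\nu\lambda j}t_{\nu\lambda k}\rangle=|C_{jk}|^2$. Put

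$$U=\sum_j|C_{jj}|^2,\qquad P=\sum_{j,k}|C_{jk}|^2=\sum_{\nu,\lambda}\Big\langle\Big(\sum_jt_{\nu\lambda j}\Big)^2\Big\rangle.$$

Then $P\ge U$ and $U\le\sum_jv_j^2\le V$. Since $-q(t)\le(1-1/M)(\sum_jt_j)^2$ for every t,

$$D_2=U-P-\sum_\nu\langle q(t_{\nu\nu})\rangle\le U-\frac PM\le\Big(1-\frac1M\Big)V.\qquad(16)$$

Suppose first that every source has zero mean, so that no two sources show first-order fringes. Then $f_\nu=(\xi_\nu-1)p_\nu$, which gives $D_1\le0$. With V = M, equation (16) yields

$$\bar G\ge1-\frac2M\qquad\text{(zero-mean sources, } M\ge2).\qquad(17)$$

Equality holds whenever a real Hadamard matrix H of order M exists. Take $u=H/\sqrt M$ and let each $E_\nu$ be ±1 with equal probability. For j ≠ k,

$$g_{jk}=1+2\Big(\sum_\nu u_{j\nu}u_{k\nu}\Big)^2-2\sum_\nu u_{j\nu}^2u_{k\nu}^2=1-\frac2M.$$

This is the value found in ref. 6 for M single photons on a Fourier multiport. Binary classical phases thus reproduce that violation of the random-phase bound.

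For arbitrary mean fields, equation (9) gives $D_1\le2SV$. Together with equation (16), this gives $D\le2V(M+1-1/M-V)$. Maximizing over V, we obtain

$$\bar G\ge1-\frac{(M+1-1/M)^2}{2M(M-1)}\qquad\text{(arbitrary sources, } M\ge2).\qquad(18)$$

The right side is 23/384 for M = 4. It is positive for all M ≥ 5, where $(M+1)^2<2M(M-1)$.

Perfect anticorrelation is also impossible for M = 3. Suppose that $\bar G=0$, so that almost surely at most one port is lit. The intensities are not independent, so some fluctuating source reaches two ports, say 1 and 2. Redraw this source independently while keeping the others fixed. With positive probability the two draws differ, and the output fields then differ at both port 1 and port 2. One draw must light port 1 and the other port 2, so both leave port 3 dark. The source therefore does not reach port 3, and $F_3$ is independent of the event that the draws differ. Since $F_3$ vanishes on that event, it vanishes almost surely. This contradicts $\langle I_3\rangle>0$.

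### (iii) A multiport HOM dip

Let two identical photons enter neighboring inputs of the Fourier multiport. Their amplitudes at port j are $1/\sqrt M$ and $\omega^j/\sqrt M$, where $\omega=e^{2\pi i/M}$. Each port receives 2/M photons on average, and the coincidence probability for ports j and k is $|\omega^j+\omega^k|^2/M^2$. Hence

$$g_{jk}=\cos^2\frac{\pi(j-k)}{M},\qquad \bar G_{\rm HOM}=\frac{M-2}{2(M-1)}.\qquad(19)$$

This is exactly the constant of equation (4), and it reduces to the usual HOM dip for M = 2.

We now show that classical light approaches this value. The scheme uses only the two phases of ref. 3, but gives them very unequal probabilities. Let $r=\lfloor M/2\rfloor$. Take one constant field $E_0=1$ and r independent fields $E_\nu=e^{i\varphi_\nu}$, where $\varphi_\nu=-\pi/2$ with probability ε and $\varphi_\nu=+\pi/2$ otherwise. The combination $e_\nu=(E_0+iE_\nu)/2$ is, up to a constant, the normally dark output of a Mach-Zehnder interferometer. It equals 1 with probability ε and 0 otherwise. Choose

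$$F_j=e_j\quad(j\le r),\qquad F_j=E_0-\sum_{\nu=1}^re_\nu\quad(j>r).\qquad(20)$$

After a common attenuation, which leaves $\bar G$ unchanged, this transfer matrix is a block of a unitary matrix. It can therefore be built from passive elements.

There are three kinds of detector pairs. Two normally dark ports are independent, so $g_{jk}=1$. For two normally bright ports, $g_{jk}\to1$ as ε → 0, because their fields are bounded and equal 1 with probability tending to one. For a dark port j and a bright port k,

$$g_{jk}=\frac{\big\langle\big(\sum_{\nu\ne j}e_\nu\big)^2\big\rangle}{\langle I_k\rangle}=\frac{(r-1)\varepsilon+(r-1)(r-2)\varepsilon^2}{\langle I_k\rangle}\to0,$$

since a lone flash in any dark port extinguishes every bright port. Counting the pairs gives

$$\lim_{\varepsilon\to0}\bar G=1-\frac{2r(M-r)}{M(M-1)}=\begin{cases}\dfrac{M-2}{2(M-1)},&M\text{ even},\\[3mm]\dfrac{M-2}{2(M-1)}+\dfrac{1}{2M(M-1)},&M\text{ odd}.\end{cases}\qquad(21)$$

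This proves the sharpness stated after equation (4). For M = 2, the scheme gives the perfect anticorrelation of refs. 3–5 at every 0 < ε < 1. Equation (17) shows that for M ≥ 3 a nonzero mean field is needed to approach the two-photon value.

The two-photon value can also be approached for M = 3. Take $F_1=e_1$ and $F_{2,3}=\sqrt3(E_0-e_1)\pm E'$, where E′ is an independent source equal to ±1 with equal probability. All three correlations then equal $1/(4-3\varepsilon)$, which tends to 1/4. We conjecture that equation (4) holds for every M ≥ 3, but we have not proved it for 3 ≤ M ≤ 9. In that range we have only equation (18) for M ≥ 4, and $\bar G>0$ for each individual arrangement with M = 3.

Equation (4) also gives a test of nonclassicality that needs no phase randomization and no calibration of the network. Two ideal photons lie on the boundary of the classical region, so they pass with no margin. If instead they arrive independently with probabilities $\eta_1\ne\eta_2$, equation (19) is multiplied by $4\eta_1\eta_2/(\eta_1+\eta_2)^2<1$, and the margin is finite. Independence of the sources cannot be dropped, because jointly modulated fields can steer each pulse to one randomly chosen port and give $\bar G=0$.

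In summary, the phase-controlled anticorrelation of two coherent fields on a BS was extended to any number of independent classical sources and any number of outputs. Perfect anticorrelation among all ports is possible only for two outputs. For every even M ≥ 10, the infimum of the averaged correlation is exactly (M−2)/[2(M−1)], and for odd M ≥ 11 it is determined to within 1/[2M(M−1)]. Two identical photons attain this value, while for M ≥ 10 no phase statistics allow independent classical sources to do so.
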